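# A short proof that the ball locally maximizes the first exterior Robin eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bundrock proved that, in every dimension, the ball is a local maximizer at fixed volume of the first Robin eigenvalue of the exterior domain. We give a short proof based on one explicit trial function and one application of the maximum principle. It needs no second-variation formula, no inequalities for Bessel functions and no case distinctions. It also recovers Bundrock's stability constant and gives a neighbourhood independent of the perturbation, as he conjectured. Changing one exponent in the trial function proves local maximality at fixed perimeter.

## 1. Introduction

Let $n\ge2$ and $\beta>0$. For a bounded Lipschitz domain $\Omega\subset\mathbb R^n$, put $\Omega^{\rm ext}=\mathbb R^n\setminus\overline\Omega$ and

$$
\lambda(\Omega)=\inf_{0\ne\psi\in H^1(\Omega^{\rm ext})}
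\frac{\int_{\Omega^{\rm ext}}|\nabla\psi|^2-\beta\int_{\partial\Omega}\psi^2}{\int_{\Omega^{\rm ext}}\psi^2}.
$$

This is the bottom of the spectrum of the exterior Robin Laplacian with parameter $\alpha=-\beta$. By the scaling law $\lambda_\beta(R\Omega)=R^{-2}\lambda_{R\beta}(\Omega)$, it suffices to work near the unit ball $B$. We write $S=\partial B$.

We use the standard description of the ground state outside $B$ (see [6, 7]). The essential spectrum is $[0,\infty)$, and $\lambda(B)<0$ if and only if $\beta>n-2$. **We assume $\beta>n-2$ throughout.** Then $\lambda(B)=-k^2$, with $k>0$, is a simple isolated eigenvalue with a radial eigenfunction $u(r)$. The function $u$ extends to a smooth positive function on $(0,\infty)$, both $u$ and $u'$ decay exponentially, and

$$
(r^{n-1}u')'=k^2r^{n-1}u,\qquad u(1)=1,\qquad u'(1)=-\beta. \tag{1}
$$

Its expression through a modified Bessel function will play no further role. Set

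$$
N=\int_{|x|>1}u^2\,dx,\qquad c_0=\frac{\beta}{(n+1)N}.
$$

Thus $1/N$ is the squared boundary value of the $L^2$-normalized eigenfunction.

### Known results

Krejčiřík and Lotoreichik [6, 7] proved that the disk maximizes $\lambda$ among smooth simply connected planar domains of given area or perimeter. They also showed that the ball is not a global maximizer when $n\ge3$ and $\beta$ is large. Bundrock, Girouard, Grebenkov, Levitin and Polterovich [3] extended this failure to every $\beta>n-2$.

The main theorem of Bundrock [2, Theorem 5] is that the ball is nevertheless a local maximizer in every dimension. Precisely, the second variation of $\lambda$ is negative along nontrivial deformations that preserve the volume to second order and the barycentre to first order. He also compares it with the second variation of the perimeter, with the constant $c_0$ [2, Lemma 9 and Theorem 6]. His neighbourhood may depend on the deformation, and he conjectures that a $C^1$ bound removes this dependence. The paper [2] is still the reference given for local maximality in [8], and I know of no other proof.

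The proof in [2] first computes the exact second variation, following Bandle and Wagner [1]. It then expands the shape derivative of the eigenfunction in an auxiliary Steklov basis. The signs of the coefficients are found from bounds on ratios of Bessel functions, including those of Segura [9] and new ones proved by induction on the dimension. The planar case and the spherical harmonics of degree two need separate arguments.

### Results

A *deformation* of $B$ is a $C^2$ curve $t\mapsto X_t\in C^1(S;\mathbb R^n)$ with $X_0=\mathrm{id}$. Its normal velocity is $f(\theta)=\dot X_0(\theta)\cdot\theta$. The perturbations of [2], restricted to $S$, are of this form. For small $t$, let $\lambda(t)$, $V(t)$ and $P(t)$ be the eigenvalue, volume and perimeter associated with the domain bounded by $X_t(S)$. These are $C^2$ functions; the standard argument is recalled at the end of Section 3.

For a Lipschitz function $h$ on $S$ with $\|h\|_{W^{1,\infty}}\le\frac12$, let

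$$
\Omega_h=\{r\theta:\ \theta\in S,\ 0\le r<1+h(\theta)\}.
$$

**Theorem 1.** *Let $n\ge2$ and $\beta>n-2$.*

*(a) Suppose that a deformation satisfies $\dot V(0)=\ddot V(0)=0$, $\int_S f\,\theta\,d\theta=0$ and $f\not\equiv0$. Then*

$$
\dot\lambda(0)=0,\qquad \ddot\lambda(0)<-c_0\ddot P(0)<0 .
$$

*(b) There is $\varepsilon_0=\varepsilon_0(n,\beta)>0$ with the following property. If $\|h\|_{W^{1,\infty}}\le\varepsilon_0$, $|\Omega_h|=|B|$ and $\Omega_h$ is not a ball, then*

$$
\lambda(B)-\lambda(\Omega_h)>c_0\big(|\partial\Omega_h|-|\partial B|\big)>0 .
$$

Part (a) is Bundrock's theorem together with its quantitative form; what is new is the proof. Part (b) gives the conjectured uniform neighbourhood. The method also yields the following result, which appears to be new. It is not needed for Theorem 1.

**Theorem 2.** *Let $n\ge3$ and $\beta>n-2$. There is $\varepsilon_1=\varepsilon_1(n,\beta)>0$ such that $\lambda(\Omega_h)<\lambda(B)$ whenever $\|h\|_{W^{1,\infty}}\le\varepsilon_1$, $|\partial\Omega_h|=|\partial B|$ and $\Omega_h$ is not a ball.*

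Expansions over nearly spherical sets go back to Fuglede [5]. For the interior Robin problem, Ferone, Nitsch and Trombetti [4] combined them with the radial eigenfunction of the ball as a trial function. In the exterior problem that choice fails for $n\ge6$ and $\beta$ near $n-2$ (see the final remark). Our new ingredient is the trial function

$$
\psi(r\theta)=\frac{u(r)}{\sqrt{u(1+h(\theta))}}. \tag{2}
$$

The square root makes the radial and boundary energies *linear* in $u$, so that equation (1) simplifies their expansion at once. The price is an angular energy, which the maximum principle controls.

## 2. The trial function

Multiplying (1) by $u$ and integrating gives

$$
\int_\rho^\infty(u'^2+k^2u^2)\,r^{n-1}dr=-\rho^{n-1}u(\rho)u'(\rho)\qquad(\rho>0). \tag{3}
$$

The following is the only estimate on $u$ needed for Theorem 1.

**Lemma 3.** $\displaystyle a:=\beta^2\int_1^\infty u^2r^{n-3}\,dr<\beta$.

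*Proof.* The radial function $w=ru'+\beta u$ vanishes at $r=1$ and at infinity. Since $\Delta(x\cdot\nabla u)=x\cdot\nabla\Delta u+2\Delta u$, it satisfies

$$
\Delta w=k^2w+2k^2u .
$$

Hence $w$ has no positive maximum in $\{r>1\}$, so $w\le0$ there. This means $0<\beta u/r\le-u'$. By (3) with $\rho=1$,

$$
a\le\int_1^\infty u'^2r^{n-1}dr<\beta. \qquad\square
$$

Write

$$
\varepsilon=\|h\|_{W^{1,\infty}}\le\tfrac12,\qquad \delta V=|\Omega_h|-|B|,\qquad \delta P=|\partial\Omega_h|-|\partial B|.
$$

The symbol $\mathcal R$ denotes any quantity bounded in absolute value by $C(n,\beta)\,\varepsilon\|h\|_{H^1(S)}^2$. For functions on $S$, $\nabla$ is the tangential gradient. Put

$$
G(h)=\int_S|\nabla h|^2,\qquad D(h)=G(h)-(n-1)\int_Sh^2,\qquad K=\beta^2-(n-1)\beta-k^2 .
$$

**Proposition 4.** *The function $\psi$ in (2) satisfies $\|\psi\|^2:=\int_{\Omega_h^{\rm ext}}\psi^2=N+O(\varepsilon)$, and*

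$$
\delta P=(n-1)\,\delta V+\tfrac12D(h)+\mathcal R, \tag{4}
$$

$$
\|\psi\|^2\big(\lambda(\Omega_h)-\lambda(B)\big)\le K\,\delta V-\tfrac\beta2D(h)+\tfrac a4G(h)+\mathcal R. \tag{5}
$$

*Proof.* Let $\rho=1+h$. The area element of $\partial\Omega_h$ is $\rho^{n-1}J\,d\theta$, where

$$
J=\sqrt{1+\rho^{-2}|\nabla h|^2}=1+\big(\tfrac12+O(\varepsilon)\big)|\nabla h|^2 .
$$

For a fixed smooth function $g$ on $(0,\infty)$, Taylor's formula at $r=1$ gives

$$
\int_S\int_1^{\rho}g(r)\,r^{n-1}dr\,d\theta=g(1)\,\delta V+\frac{g'(1)}2\int_Sh^2+\mathcal R. \tag{6}
$$

Now $\delta P=\int_S(\rho^{n-1}-1)+\int_S\rho^{n-1}(J-1)$. Applying (6) with $g=(n-1)/r$ to the first integral proves (4).

The function $\psi$ is locally Lipschitz and decays exponentially together with its gradient. So it belongs to $H^1(\Omega_h^{\rm ext})$, and

$$
\|\psi\|^2=\int_S\frac1{u(\rho)}\int_\rho^\infty u^2r^{n-1}dr\,d\theta=N+O(\varepsilon).
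$$

By the definition of $\lambda$, the left side of (5) is at most

$$
Q(\psi):=\int_{\Omega_h^{\rm ext}}\big(|\nabla\psi|^2+k^2\psi^2\big)-\beta\int_{\partial\Omega_h}\psi^2 .
$$

On $\partial\Omega_h$ we have $\psi^2=u(\rho)$, and in the exterior

$$
|\nabla\psi|^2=\frac{u'(r)^2}{u(\rho)}+\frac{u(r)^2}{r^2}\,\frac{u'(\rho)^2}{4u(\rho)^3}\,|\nabla h|^2 .
$$

Integrating in $r$ with (3) gives the exact identity

$$
Q(\psi)=\int_S\Big[F(\rho)-\beta\rho^{n-1}u(\rho)(J-1)+\tfrac14A(\rho)|\nabla h|^2\Big]d\theta, \tag{7}
$$

where

$$
F(\rho)=-\rho^{n-1}\big(u'(\rho)+\beta u(\rho)\big),\qquad
A(\rho)=\frac{u'(\rho)^2}{u(\rho)^3}\int_\rho^\infty u^2r^{n-3}dr .
$$

Since $u(1)=1$ and $A(1)=a$, the last two terms of (7) contribute $\big(-\frac\beta2+\frac a4\big)G(h)+\mathcal R$.

For the first term, (1) gives $F(1)=0$ and $F'(r)=r^{n-1}g(r)$, where

$$
g=-k^2u-\beta\Big(u'+\frac{n-1}r\,u\Big),\qquad
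g'=-k^2(u'+\beta u)+\frac{\beta(n-1)}{r^2}\,u .
$$

Thus $g(1)=K$ and $g'(1)=\beta(n-1)$. By (6),

$$
\int_SF(\rho)=K\,\delta V+\frac{\beta(n-1)}2\int_Sh^2+\mathcal R .
$$

Adding the contributions proves (5). $\square$

## 3. Proof of Theorem 1

We need two elementary facts about the sphere.

**The spectral gap.** The first three distinct eigenvalues of $-\Delta_S$ are $0$, $n-1$ and $2n$. The first two eigenspaces together are spanned by $1,\theta_1,\dots,\theta_n$. If $f\in H^1(S)$ is orthogonal to these functions, then

$$
\int_Sf^2\le\frac1{2n}G(f),\qquad\text{and so}\qquad
D(f)\ge\frac{n+1}{2n}G(f)\ge\frac12\|f\|_{H^1}^2 . \tag{8}
$$

For such $f$, (8) and Lemma 3 give

$$
\frac\beta2D(f)-\frac a4G(f)\ge\frac\gamma2D(f),
\qquad\text{where}\quad
\gamma:=\beta-\frac{na}{n+1}>\frac\beta{n+1}=c_0N . \tag{9}
$$

**Radial graphs.** Suppose that $X:S\to\mathbb R^n$ and that $\eta=\|X-\mathrm{id}\|_{W^{1,\infty}}$ is small. Then $T=X/|X|$ satisfies $\|T-\mathrm{id}\|_{W^{1,\infty}}=O(\eta)$. Hence $|T\theta-T\theta'|\ge\frac12|\theta-\theta'|$, and $T$ maps onto $S$ because it is homotopic to the identity. Therefore

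$$
X(S)=\partial\Omega_h,\qquad h=|X|\circ T^{-1}-1,\qquad \|h\|_{W^{1,\infty}}=O(\eta). \tag{10}
$$

**Proof of (a).** By (10), $X_t(S)=\partial\Omega_{h_t}$. In $C^1(S)$ we have $|X_t|=1+tf+o(t)$ and $T_t^{-1}\to\mathrm{id}$, so $h_t/t\to f$. In particular $\mathcal R=O(|t|^3)$.

By hypothesis $\delta V=o(t^2)$, $\int_Sf=\dot V(0)=0$ and $\int_Sf\theta=0$. So (8) and (9) apply to $f$, and Proposition 4 gives

$$
P(t)-P(0)=\frac{t^2}2D(f)+o(t^2),\qquad
\lambda(t)-\lambda(0)\le-\frac\gamma N\,\frac{t^2}2D(f)+o(t^2).
$$

These hold for both signs of $t$. Hence $\dot\lambda(0)=0$, $\ddot P(0)=D(f)>0$, and

$$
\ddot\lambda(0)\le-\frac\gamma N\ddot P(0)<-c_0\ddot P(0). \qquad\square
$$

**Proof of (b).** The barycentre $b$ of $\Omega_h$ is $O(\varepsilon)$, and the assertion is invariant under translations. Applying (10) to $X(\theta)=(1+h(\theta))\theta-b$, we may therefore assume $b=0$. We still have $h\not\equiv0$, since $\Omega_h$ is not a ball.

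The volume and barycentre conditions read

$$
\int_S\big((1+h)^n-1\big)=0,\qquad\int_S\big((1+h)^{n+1}-1\big)\theta=0 .
$$

So $\int_Sh$ and $\int_Sh\theta$ are $O(\varepsilon\|h\|_{H^1})$. Let $f$ be $h$ minus its $L^2$ projection onto the span of $1,\theta_1,\dots,\theta_n$. Then

$$
\|h-f\|_{H^1}=O(\varepsilon\|h\|_{H^1}).
$$

Replacing $h$ by $f$ in $D$ and $G$ thus produces only an error $\mathcal R$. For small $\varepsilon$, (8) also gives $D(f)>0$ and $\mathcal R=O(\varepsilon)D(f)$. Proposition 4 and (9), with $\delta V=0$, now give

$$
\delta P=\Big(\frac12+O(\varepsilon)\Big)D(f),\qquad
\lambda(B)-\lambda(\Omega_h)\ge\Big(\frac\gamma{2N}+O(\varepsilon)\Big)D(f).
$$

The implied constants depend only on $n$ and $\beta$. Since $\gamma/N>c_0$, the claim follows. $\square$

**Differentiability.** Smoothness of $\lambda(t)$ was used only to express the expansion in (a) in terms of derivatives. Here is the usual argument for it.

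Take $\chi\in C_c^\infty(0,\infty)$ with $\chi(1)=1$. For small $t$, the map $r\theta\mapsto r\theta+\chi(r)(X_t(\theta)-\theta)$ is a $C^1$ diffeomorphism of $\mathbb R^n$. Changing variables shows that $V$ and $P$ are $C^2$. It also turns the numerator and denominator of the Rayleigh quotient into bounded forms $q_t$ and $m_t$ on $H^1(B^{\rm ext})$ that are $C^2$ in $t$.

Since $\lambda(B)$ is simple and isolated, the implicit function theorem applies to the system

$$
q_t(\phi,\cdot)=\mu\,m_t(\phi,\cdot),\qquad m_0(\phi,u)=N
$$

at $(t,\mu,\phi)=(0,\lambda(B),u)$. It gives a $C^2$ branch of eigenvalues $\mu(t)$. The second min–max value is continuous in $t$, so it stays above $\mu(t)$ for small $t$. Hence $\mu(t)=\lambda(t)$.

## 4. Fixed perimeter

At fixed volume the constant $K$ dropped out. At fixed perimeter we need a lower bound for it. The next lemma is the Bessel inequality of [2, Lemma 7] for $n\ge3$, proved there by induction on $n$. We give a direct proof.

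**Lemma 5.** *If $n\ge3$, then $k^2\le(\beta-1)(\beta-n+2)$. Equivalently, $-K\le n-2$.*

*Proof.* Put $m=\beta-n+2>0$ and $U=r^{2-n}e^{-mr}$. Then $U'(1)=-\beta U(1)$, and for $r\ge1$,

$$
\Delta U=\Big(m^2+\frac{(n-3)m}r\Big)U\le m(\beta-1)U .
$$

Since $u$ and $U$ satisfy the same boundary condition, Green's formula on $B^{\rm ext}$ gives

$$
k^2\int uU=\int u\,\Delta U\le m(\beta-1)\int uU. \qquad\square
$$

**Proof of Theorem 2.** For a fixed exponent $s$, use the trial function $\psi_s(r\theta)=u(r)\,u(\rho(\theta))^{-s}$. The computation leading to (7) gives

$$
Q(\psi_s)=\int_Su(\rho)^{1-2s}\Big[F(\rho)-\beta\rho^{n-1}u(\rho)(J-1)+s^2A(\rho)|\nabla h|^2\Big]d\theta .
$$

We have $u(\rho)^{1-2s}=1-(1-2s)\beta h+O(h^2)$ and $F(\rho)=Kh+O(h^2)$. The expansion in Proposition 4 therefore becomes

$$
Q(\psi_s)=K\,\delta V-(1-2s)\beta K\int_Sh^2-\frac\beta2D(h)+s^2a\,G(h)+\mathcal R. \tag{11}
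$$

As before, we may assume that the barycentre is $0$ and that $h\not\equiv0$. Since $\delta P=0$, (4) gives

$$
\delta V=-\frac{D(h)}{2(n-1)}+\mathcal R .
$$

In particular $\int_Sh=\delta V+O(\int_Sh^2)=O(\varepsilon\|h\|_{H^1})$. So we may replace $h$ by $f$ exactly as in the proof of Theorem 1(b).

Choose $s=\frac{n-2}{2n}$. Using first $-K\le n-2<\beta$ and $a<\beta$, and then (8), we obtain

$$
\begin{aligned}
Q(\psi_s)&=-K\Big(\frac{D(f)}{2(n-1)}+\frac{2\beta}n\int_Sf^2\Big)-\frac\beta2D(f)+\frac{(n-2)^2}{4n^2}\,a\,G(f)+\mathcal R\\
&\le\beta(n-2)\Big(-\frac{D(f)}{2(n-1)}+\frac2n\int_Sf^2+\frac{n-2}{4n^2}G(f)\Big)+\mathcal R\\
&\le\beta(n-2)\Big(-\frac{n+1}{4n(n-1)}+\frac1{n^2}+\frac{n-2}{4n^2}\Big)G(f)+\mathcal R\\
&=-\frac{\beta(n-2)}{2n^2(n-1)}\,G(f)+\mathcal R .
\end{aligned}
$$

For small $\varepsilon$ we have $G(f)>0$ and $\mathcal R=O(\varepsilon)G(f)$. Hence $Q(\psi_s)<0$, and so $\lambda(\Omega_h)<\lambda(B)$. $\square$

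**Remark.** Formula (11) shows why an angular factor is needed. Take $s=0$, which is the radial trial function. At fixed volume, the quadratic part of (11) on a spherical harmonic $f$ of degree two equals

$$
-\beta\Big(K+\frac{n+1}2\Big)\int_Sf^2 .
$$

As $\beta\downarrow n-2$, Lemma 5 gives $k\to0$, and so $K\to-(n-2)$. For $n\ge6$ this expression therefore becomes positive. The exponent $s=\frac12$ used for Theorem 1 is exactly the one that removes $K$ from the quadratic part.
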